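\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\U}{\mathbb U}
\newcommand{\tU}{\widetilde U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\pp}{\mathbf p}
\newcommand{\T}{\mathrm T}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Cut}{\mathrm{Cut}_o}
\newcommand{\Abn}{\mathrm{Abn}_o^*}
\newcommand{\SC}{\mathrm{SC}_o}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sinc}{\operatorname{sinc}}

\title{The cut locus of $N_{4,2}$ and the failure of semiconcavity on step-two Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

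\begin{document}
\maketitle
\vspace{-1cm}

{\bf Abstract.}
We extend two results of H.-Q. Li and Y. Zhang. First, we solve the Gaveau--Brockett problem on the free step-two Carnot group with four generators, $N_{4,2}$: we determine the distance, all shortest geodesics and their cut times. The squared distance from the identity is smooth at $(x,t)\in\R^4\times\so(4)$ if and only if $t^2x\notin\R x$, and the classical cut locus is the set proposed by Rizzi and Serres. This settles the first open case of their conjecture. Second, on every step-two Carnot group, the squared distance fails to be semiconcave precisely at the endpoints of abnormal shortest geodesics. This removes the GM hypothesis from a theorem of Li and Zhang and answers a question of Barilari and Rizzi for all such groups.

\section{Introduction}

The geodesics of a step-two Carnot group can be written down at once, but it is hard to decide which of them are shortest. Li \cite{Li} introduced a class of groups, the GM-groups, on which the squared distance $d^2$ from the identity $o$ is the supremum of an explicit concave function. Li and Zhang \cite{LZ} characterized these groups and described their cut loci, cut times and abnormal sets. They also treated $N_{3,2}$, the simplest group outside this class. The present paper takes up two problems left open in \cite{LZ}.

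The first concerns the free groups $N_{k,2}$. The question of computing their distance goes back to Gaveau \cite{G} and Brockett \cite{B}. For $k=3$, the cut locus was found by Myasnichenko \cite{My} and again by Montanari and Morbidelli \cite{MM17}, and the distance was computed in \cite{Li,LZ}. For every $k$, Rizzi and Serres \cite{RS} exhibited a set $C_k$ of cut points of codimension two and asked whether it is the whole classical cut locus. The min--max description of $d^2$ announced in \cite{LZ2} covers all step-two groups, but does not decide this question.

The closest work for $k=4$ is that of Montanari and Morbidelli \cite{MM25}. They put the endpoint of a geodesic in block form, split the equation of conjugate points into two factors, and showed that the first factor vanishes exactly when $t^2x\in\R x$. They also proved that every geodesic other than a straight line meets $C_4$. The role of the second factor, the cut time and the conjecture itself were left open. We show that no conjugate point occurs before the first factor vanishes, and deduce the complete optimal synthesis (Theorem \ref{t1}). We do not settle the case $k\ge5$.

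The second problem is due to Barilari and Rizzi \cite[(29)--(30)]{BR}: does $d^2$ fail to be semiconcave at the endpoint of every abnormal shortest geodesic? Montanari and Morbidelli \cite{MM16} proved this on free step-two groups, and at abnormal points of the first layer of any step-two group. Li and Zhang \cite[Theorems 6 and 7]{LZ} proved it at the abnormal points where their concave function attains an interior maximum, and deduced the full statement for GM-groups. We prove it on every step-two group (Theorem \ref{t2}), by a blow-up argument that needs no formula for the distance.

Section \ref{s2} contains the notation and the statements. Theorem \ref{t2} is proved in Section \ref{s3} and Theorem \ref{t1} in Section \ref{s4}. These two sections are independent of each other.

\section{Preliminaries and main results}\label{s2}

\subsection{Step-two Carnot groups}

We follow the notation of \cite{LZ}. Thus $\G=\R^q\times\R^m$, with the law
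\[
(x,t)\cdot(x',t')=\Big(x+x',\ t+t'+\tfrac12\langle\U x,x'\rangle\Big),\qquad
\langle\U x,x'\rangle=\big(\langle U^{(j)}x,x'\rangle\big)_{1\le j\le m},
\]
where the $U^{(j)}$ are linearly independent skew-symmetric matrices. Put $\tU(\theta)=\sum_j\theta_jU^{(j)}$. For a control $u\in\cH:=L^2([0,1];\R^q)$ let $x_u(s)=\int_0^su$. Then
\[
\End(u)=\Big(x_u(1),\ \frac12\int_0^1\langle\U x_u,u\rangle\Big),\qquad
d(g)^2=\min\{\|u\|^2;\ \End(u)=g\}.
\]
The normal geodesic $s\mapsto\exp\{s(\zeta,2\theta)\}$ is the horizontal curve from $o$ with control
\begin{equation}\label{ctrl}
u(s)=e^{2s\tU(\theta)}\zeta .
\end{equation}

The \emph{cut locus} $\Cut$ is the set of points near which $d^2$ is not smooth. The \emph{classical cut locus} $\Cut^{\mathrm{CL}}$ is the set of points where some geodesic from $o$ stops being shortest. We write $\Abn$ for the set of endpoints of abnormal shortest geodesics from $o$. The function $d^2$ is \emph{semiconcave near $g$} if, for some $C$,
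\begin{equation}\label{sc}
d(g_1+g')^2+d(g_1-g')^2-2d(g_1)^2\le C|g'|^2
\end{equation}
whenever $g_1\pm g'$ are close enough to $g$. Sums and norms are Euclidean here. The set $\SC^-$ (resp.\ $\SC^+$) consists of the points near which $d^2$ (resp.\ $-d^2$) is not semiconcave. Both sets are closed.

We use the following known facts; see \cite[\S2.2]{LZ} for the first three.

\begin{itemize}
\item[(F1)] The function $d^2$ is locally Lipschitz for the Euclidean distance. Every shortest geodesic has a control of the form \eqref{ctrl}, and so is real analytic. In particular, if $\gamma$ is still shortest beyond the time $s$, then $\gamma|_{[0,s]}$ is the only shortest geodesic from $o$ to $\gamma(s)$.
\item[(F2)] The geodesic with control \eqref{ctrl} is abnormal if and only if $\tU(\sigma)u\equiv0$ for some $\sigma\ne0$.
\item[(F3)] We have $g\notin\Cut$ if and only if the shortest geodesic to $g$ is unique, is not abnormal, and its covector is a regular point of $\exp$.
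\item[(F4)] The set $\Abn$ is closed and contains $\SC^-$. The first assertion is \cite[Lemma 6]{LZ}. The second follows from it and \cite[Theorem 1]{CR}, as explained in \cite[\S3.9]{LZ}; neither requires the GM property.
\end{itemize}

\subsection{The group $N_{4,2}$}\label{s22}

We realize $N_{k,2}$ as $\R^k\times\so(k)$, with $\langle\U x,x'\rangle=x\wedge x':=x'x^\T-xx'^\T$ and with the scalar product $\frac12\operatorname{tr}(\theta^\T t)$ on $\so(k)$. Then $\tU(\theta)=\theta$. The group $\mathrm O(k)$ acts by the isometries $(x,t)\mapsto(Ox,OtO^\T)$. It acts on covectors by the same formula, and $\exp$ is equivariant.

Let $k=4$ and identify $\R^4$ with $\C^2=\R^2\oplus i\R^2$. Up to $\mathrm O(4)$, every pair $(\zeta,\theta)$ has the normal form
\begin{equation}\label{nf}
\theta=\operatorname{diag}(ia,ib),\qquad e^{\theta}\zeta=(p_1,p_2),\qquad 0\le a\le b,\quad p_1,p_2\ge0 .
\end{equation}
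We call $\pp=(a,b,p_1,p_2)$ its \emph{parameters}. When $a<b$ they are unique and depend continuously on $(\zeta,\theta)$. Moreover $|\zeta|^2=p_1^2+p_2^2$, and $s(\zeta,\theta)$ has parameters $s\pp$ for $s>0$.

We say that the geodesic is \emph{planar} if $\theta^2\zeta\in\R\zeta$, that is, if $a=b$ or $p_1p_2=0$. Its control then spans at most a plane. Otherwise the control spans at least three dimensions. By (F2), planar is the same as abnormal.

With $\sinc s=s^{-1}\sin s$ and $\Theta=\operatorname{diag}(a,b)$, set
\begin{gather}
c(s)=\begin{pmatrix}p_1\,s\sinc(as)\\ p_2\,s\sinc(bs)\end{pmatrix},\qquad
X=\begin{pmatrix}x_1\\x_2\end{pmatrix}=c(1),\qquad W=\int_0^1c(s)c(s)^\T ds,\label{cXW}\\
D(\pp)=\det\big(X,\ W\Theta^2WX\big).\label{D}
\end{gather}
These are elementary functions of $\pp$. Finally, let
\begin{gather*}
\Omega=\{\pp;\ 0\le a<\pi,\ a<b<2\pi,\ p_1>0,\ p_2>0,\ D(\pp)>0\},\\
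\cD=\{(\zeta,\theta)\text{ with parameters in }\Omega\},\qquad
\cG=\{(x,t)\in N_{4,2};\ t^2x\notin\R x\}.
\end{gather*}
Both $\cD$ and $\cG$ are open and $\mathrm O(4)$-invariant.

\subsection{Main results}

The set $C_k$ of \cite{RS} consists of the $(x,t)$ that are fixed by some $O\in\mathrm O(k)\setminus\{I\}$ which is the identity on $\ker t$.

\begin{theorem}\label{t1}
The following statements hold on $N_{4,2}$.
\begin{itemize}
\item[(i)] The map $(\zeta,\theta)\mapsto\exp(\zeta,2\theta)$ is a real analytic diffeomorphism from $\cD$ onto $\cG$. For $(\zeta,\theta)\in\cD$, the corresponding geodesic is the only shortest one to its endpoint.
\item[(ii)] $\Cut=\{(x,t);\ t^2x\in\R x\}$ and $\Cut^{\mathrm{CL}}=C_4$.
\item[(iii)] Let $|\zeta|=1$. If the geodesic $\exp\{s(\zeta,2\theta)\}$ is not planar, its cut time is the first positive zero of $s\mapsto D(s\pp)$. If it is planar, its cut time is $\pi/|\theta\zeta|\in(0,+\infty]$.
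\item[(iv)] For every $(x,t)$, the system
\begin{equation}\label{sys}
\begin{gathered}
|X|=|x|,\qquad |\Theta WX|=2|tx|,\\
\operatorname{tr}(W\Theta^2W)=4|t|^2,\qquad ab\det W=4|\operatorname{Pf}t|
\end{gathered}
\end{equation}
has a solution $\pp\in\overline\Omega$, which is unique if $(x,t)\in\cG$. Every solution in $\overline\Omega$ satisfies
\[
d(x,t)^2=p_1^2+p_2^2 .
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
On every step-two Carnot group, $\SC^-=\Abn$.
\end{theorem}

The related identity asked for in \cite[(30)]{BR}, proved in \cite{LZ} for GM-groups, also holds in this generality.

\begin{corollary}\label{c1}
On every step-two Carnot group, $\Cut=\SC^+\cup\SC^-$.
\end{corollary}

\section{Lack of semiconcavity on the shortest abnormal set}\label{s3}

In Subsections \ref{s31}--\ref{s33}, $u$ is a control \eqref{ctrl} whose geodesic is abnormal and is shortest on $[0,T]$ for some $T>1$. We put $g=\End(u)$.

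\subsection{The second variation}\label{s31}

For $y\in\cH$ write $Y(s)=\int_0^sy$. Then $\End(u+y)=g+Ly+P(y)$, where
\begin{gather*}
Ly=\Big(Y(1),\ \int_0^1\langle\U Y,u\rangle+\frac12\langle\U x_u(1),Y(1)\rangle\Big),\\
P(y)=\Big(0,\ \frac12\int_0^1\langle\U Y,y\rangle\Big).
\end{gather*}
The quadratic map $P$ is sequentially weakly continuous. Testing first with $Y(1)=0$, one finds
\[
\Sigma:=(\operatorname{Im}L)^\perp=\{(0,\sigma);\ \tU(\sigma)u\equiv0\},
\]
and $\Sigma\ne\{0\}$ by (F2). Let $P_\Sigma$ be the orthogonal projection of $P$ on $\Sigma$. An integration by parts gives
\begin{equation}\label{mult}
2\langle u,y\rangle=\lambda\cdot Ly,\qquad\text{where }\lambda=\big(2u(1)-2\tU(\theta)x_u(1),\ 4\theta\big).
\end{equation}
Set $Q(y)=\|y\|^2-\lambda\cdot P(y)$. This form is sequentially weakly lower semicontinuous, and by \eqref{mult}
\begin{equation}\label{v}
v(w):=d(g+w)^2-d(g)^2-\lambda\cdot w=\min\{Q(y);\ Ly+P(y)=w\}.
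\end{equation}
By (F1), $v$ has a Lipschitz constant $K$ near $0$. Also $v(0)=0$.

\begin{lemma}\label{l1}
For every $y\in\cH$,
\[
\limsup_{\varepsilon\to0^+}\varepsilon^{-2}v\big(\varepsilon Ly+\varepsilon^2P_\Sigma(y)\big)\le Q(y).
\]
In particular, $Q(y)\ge-K|P_\Sigma(y)|$ on $\ker L$.
\end{lemma}

\begin{proof}
Choose $y_1$ with $Ly_1=P_\Sigma(y)-P(y)$, and let $y_\varepsilon=\varepsilon y+\varepsilon^2y_1$. Then
\[
Ly_\varepsilon+P(y_\varepsilon)=\varepsilon Ly+\varepsilon^2P_\Sigma(y)+O(\varepsilon^3),\qquad
Q(y_\varepsilon)=\varepsilon^2Q(y)+O(\varepsilon^3).
\]
Both claims follow from \eqref{v} and the Lipschitz bound.
\end{proof}

\begin{lemma}\label{l2}
There is a constant $C$ such that
\begin{equation}\label{coer}
\|y\|^2\le C\big(\max\{Q(y),0\}+|Ly|^2+|P_\Sigma(y)|\big),\qquad\forall\,y\in\cH .
\end{equation}
\end{lemma}

\begin{proof}
Otherwise, by homogeneity, the right-hand bracket tends to $0$ along a sequence of unit vectors. A weak cluster point $y$ satisfies $Ly=0$, $P_\Sigma(y)=0$ and $Q(y)\le0$. It also satisfies $\lambda\cdot P(y)\ge1$, so $y\neq0$.

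All the constructions above can be made on $[0,T]$, with $d^2/T$ in place of $d^2$. We mark the resulting objects with a superscript $T$. The vector $\theta$ is unchanged, and so is $\Sigma$, because $u$ is analytic. Extend $y$ by zero. Since $Y(1)=0$, we have $L^Ty=0$, $P^T_\Sigma(y)=0$ and $Q^T(y)\le0$. By Lemma \ref{l1}, $y$ minimizes $Q^T+K^T|P_\Sigma^T|$ on $\ker L^T$.

If $L^Th=0$ and $dP^T_\Sigma(y)h=0$, then $P^T_\Sigma(y+\varepsilon h)=O(\varepsilon^2)$, and therefore $dQ^T(y)h=0$. Hence $dQ^T(y)$ is a linear combination of the components of $L^T$ and of $dP^T_\Sigma(y)$. Testing this relation against functions of mean zero gives
\[
Y''=\tU(\theta')Y'+\tU(\theta'')u\qquad\text{on }(0,T)
\]
in the sense of distributions, for some $\theta',\theta''\in\R^m$. Thus $Y$ is real analytic. It vanishes on $[1,T]$, so $y=0$, a contradiction.
\end{proof}

\subsection{Blow-up of the squared distance}

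We use the square-root scaling familiar from the perturbation theory of degenerate optimization problems (see \cite{BS}). For $z\in\operatorname{Im}L$ and $\nu\in\Sigma$, let
\[
v_\varepsilon(z,\nu)=\varepsilon^{-2}v(\varepsilon z+\varepsilon^2\nu),\qquad
v_0(z,\nu)=\inf\{Q(y);\ Ly=z,\ P_\Sigma(y)=\nu\}.
\]
Clearly $v_0(rz,r^2\nu)=r^2v_0(z,\nu)$ for $r>0$.

\begin{lemma}\label{l3}
The infimum defining $v_0$ is finite and attained, and $v_\varepsilon\to v_0$ pointwise as $\varepsilon\to0^+$. In particular, $v_0(z,\cdot)$ is $K$-Lipschitz.
\end{lemma}

\begin{proof}
Lemma \ref{l1} gives $\limsup v_\varepsilon(z,\nu)\le v_0(z,\nu)$. Applied to any $y$ with $Ly=z$, and combined with the Lipschitz bound, it also gives $\limsup v_\varepsilon(z,\nu)<+\infty$.

Let $u+\varepsilon y_\varepsilon$ be a minimizing control for the point $g+\varepsilon z+\varepsilon^2\nu$. Then
\[
Q(y_\varepsilon)=v_\varepsilon(z,\nu),\qquad P_\Sigma(y_\varepsilon)=\nu,\qquad
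Ly_\varepsilon=z-\varepsilon(P-P_\Sigma)(y_\varepsilon).
\]
The norms $\|u+\varepsilon y_\varepsilon\|$ tend to $\|u\|$. Any weak cluster point of these controls is therefore a minimizing control for $g$, and equals $u$ by (F1). Hence $\|\varepsilon y_\varepsilon\|\to0$, and so $|Ly_\varepsilon|^2\le2|z|^2+o(1)\|y_\varepsilon\|^2$.

By \eqref{coer}, $y_\varepsilon$ is bounded. A suitable weak cluster point $y$ satisfies $Ly=z$, $P_\Sigma(y)=\nu$ and $Q(y)\le\liminf v_\varepsilon(z,\nu)$. This proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}\label{s33}

Every point of $\Abn$ is a limit of points $g$ of the kind considered above: stop the geodesic slightly earlier and reparametrize. In view of (F4), and since $\SC^-$ is closed, it is enough to prove that $g\in\SC^-$.

Suppose that \eqref{sc} holds near $g$. Then
\[
v_\varepsilon(z,\nu+\nu')+v_\varepsilon(z,\nu-\nu')-2v_\varepsilon(z,\nu)\le C\varepsilon^2|\nu'|^2
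\]
for small $\varepsilon$. By Lemma \ref{l3}, $v_0(z,\cdot)$ is concave. Together with homogeneity, this gives, for $0<\tau<1$,
\[
v_0(z,\nu)\ge(1-\tau)v_0(z,0)+\tau v_0(z,\nu/\tau)=(1-\tau)v_0(z,0)+v_0(\sqrt\tau\,z,\nu).
\]
This inequality and \eqref{coer} show that the minimizers for $v_0(\sqrt\tau z,\nu)$ stay bounded as $\tau\to0$. Their weak cluster points are admissible for $v_0(0,\nu)$. Hence $v_0(z,\nu)\ge v_0(z,0)+v_0(0,\nu)$.

Next, if $Ly=z$, $P_\Sigma(y)=0$ and $Q(y)<0$, then $\|y\|^2\le C|z|^2$ by \eqref{coer}. So $v_0(z,0)\ge-C'|z|^2$ for some constant $C'$, and
\begin{equation}\label{flat}
v_0(z,\nu)\ge v_0(0,\nu)-C'|z|^2 .
\end{equation}

Now fix $\nu\in\Sigma\setminus\{0\}$ and a minimizer $y$ for $v_0(0,\nu)$. Then $y\ne0$ and $Y(1)=0$. Let $h\in\cH$ satisfy $dP_\Sigma(y)h=0$; no condition is imposed on $Lh$. By \eqref{flat} and the Lipschitz bound,
\[
Q(y+\varepsilon h)\ge v_0\big(\varepsilon Lh,\ \nu+\varepsilon^2P_\Sigma(h)\big)\ge Q(y)-O(\varepsilon^2)
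\]
for both signs of $\varepsilon$. Thus $dQ(y)h=0$. It follows that $dQ(y)=(0,4\sigma)\cdot dP(y)$ on all of $\cH$, for some $\sigma\in\R^m$. After an integration by parts, in which $Y(1)=0$ removes the boundary term, this reads
\[
2\langle y,h\rangle=4\int_0^1\langle\tU(\theta+\sigma)Y,h\rangle,\qquad\forall\,h\in\cH .
\]
Hence $Y'=2\tU(\theta+\sigma)Y$. As $Y(0)=0$, we get $y=0$, a contradiction. \qed

\subsection{Proof of Corollary \ref{c1}}

The inclusion $\SC^+\cup\SC^-\subseteq\Cut$ is clear. Let $g\notin\SC^+\cup\SC^-$. Then $d^2$ is $C^{1,1}$ near $g$ \cite[Corollary 3.3.8]{CS}. By Theorem \ref{t2} and (F4), a neighborhood of $g$ is disjoint from $\Abn$.

Let $u$ be a minimizing control \eqref{ctrl} for a point $g'$ near $g$, and define $L$ and $\lambda$ as in Subsection \ref{s31}. The function $\|\cdot\|^2-d(\End(\cdot))^2$ has a minimum at $u$, and $L$ is onto. So \eqref{mult} yields $\lambda=\nabla d^2(g')$. The formula for $\lambda$ then determines $\theta$ and $\zeta=e^{-2\tU(\theta)}u(1)$ as Lipschitz functions of $g'$.

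Thus the shortest geodesic to $g$ is unique, and $\exp$ has a Lipschitz right inverse near $g$ passing through its covector. The differential of $\exp$ at that covector is therefore onto. By (F3), $g\notin\Cut$. \qed

\section{The Gaveau--Brockett problem on $N_{4,2}$}\label{s4}

The proof of Theorem \ref{t1} follows the Hadamard method (see \cite[Chapter 13]{ABB}), carried out modulo rotations. The main step is Proposition \ref{p1}, which excludes conjugate points in $\cD$.

\subsection{The endpoint of a geodesic}

The following block form is, in different notation, \cite[Theorem 1.1]{MM25}.

\begin{lemma}\label{l4}
In the normal form \eqref{nf}, and in the splitting $\R^2\oplus i\R^2$, the point $(x,t)=\exp(\zeta,2\theta)$ is given by
\begin{equation}\label{end}
x=\begin{pmatrix}X\\0\end{pmatrix},\qquad
t=\frac12\begin{pmatrix}0&-W\Theta\\ \Theta W&0\end{pmatrix}.
\end{equation}
Consequently, $(x,t)\in\cG$ if and only if $D(\pp)\ne0$.
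\end{lemma}

\begin{proof}
Let $p=e^\theta\zeta$ and $z(s)=\int_0^se^{r\theta}p\,dr$. Parametrized on $[-1,1]$, the geodesic projects onto the curve $\frac12(z(s)-z(-1))$. So
\begin{equation}\label{mid}
x=\frac12\big(z(1)-z(-1)\big),\qquad t=\frac18\int_{-1}^1\big(z-z(-1)\big)\wedge z' .
\end{equation}
We have $z=c+i\tilde c$, with $c$ odd, $\tilde c$ even and $\tilde c'=\Theta c$. The diagonal blocks of $t$ vanish by parity. The lower left block of $8t$ is
\[
\int_{-1}^1\Big[\tilde c'\,(c+c(1))^\T-(\tilde c-\tilde c(1))\,c'^\T\Big]=2\int_{-1}^1\tilde c'c^\T=4\Theta W .
\]
Finally, $t^2x=-\frac14(W\Theta^2WX,0)$.
\end{proof}

A planar geodesic lies in a subgroup generated by a plane, so its endpoint is not in $\cG$. Thus $D=0$ when $a=b$ or $p_1p_2=0$.

\subsection{Divided differences of $1-s\cot s$}

As in \cite{Li,LZ}, the relevant function is
\[
f(s)=1-s\cot s=F(s^2),\qquad F(\Lambda)=\sum_{l\ge1}\frac{2\Lambda}{\pi^2l^2-\Lambda}.
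\]
Square brackets denote divided differences. For $n\ge1$,
\begin{gather}
F[\Lambda_0,\dots,\Lambda_n]=\sum_{l\ge1}\frac{2\pi^2l^2}{\prod_{j=0}^n(\pi^2l^2-\Lambda_j)},\label{serF}\\
f[s_0,s_1,s_2]=\sum_{l\ne0}\frac{\pi l}{(\pi l-s_0)(\pi l-s_1)(\pi l-s_2)}.\label{serf}
\end{gather}
Let $0\le a<\pi$ and $a<b<2\pi$, with $b\ne\pi$. Put $A=a^2$, $B=b^2$ and
\begin{gather*}
\kappa=F[A,B],\qquad\kappa_1=F[A,A],\qquad\kappa_2=F[B,B],\\
\omega_1=F[A,A,B]=\frac{\kappa-\kappa_1}{B-A},\qquad\omega_2=F[A,B,B]=\frac{\kappa_2-\kappa}{B-A}.
\end{gather*}
By \eqref{serF}, the numbers $\kappa_1,\kappa_2,\omega_2$ are positive. So are $\kappa$ and $\omega_1$ when $b<\pi$. Since $f$ is even, we have $f[a,b,-b]=f[a,-a,b]=\kappa$ and
\begin{equation}\label{mn}
\begin{aligned}
m_\pm&:=f[a,a,\pm b]=\kappa+2a(a\pm b)\omega_1,&\quad m_+m_-&=\kappa^2+4A\kappa_1\omega_1,\\
n_\pm&:=f[\pm a,b,b]=\kappa+2b(b\pm a)\omega_2,&\quad n_+n_-&=\kappa^2+4B\kappa_2\omega_2 .
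\end{aligned}
\end{equation}
By \eqref{serf}, $n_+>0$. We also need
\[
\alpha:=f[a,a,a]=\frac{f(a)}{\sin^2a}>0,\qquad\beta:=f[b,b,b]=\frac{f(b)}{\sin^2b},
\]
where $\alpha=\frac13$ if $a=0$.

\begin{lemma}\label{l5}
Let $0<a<\pi<b<2\pi$ and $f(b)>0$.
\begin{itemize}
\item[(1)] If $\kappa\le0$, then $m_+m_-\le\kappa\alpha$.
\item[(2)] If $0\le\kappa<\kappa_1$, then $n_+n_-\ge\kappa\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\varphi=f(a)>0$ and $\eta=f(b)>0$, so that $\eta=\varphi+\kappa(B-A)$. From $2a\kappa_1=f'(a)$ and $(1-\varphi)^2=A/\sin^2a-A$ we get
\begin{equation}\label{k1}
2A\kappa_1=\frac{A}{\sin^2a}-1+\varphi=A+\varphi(\varphi-1),\qquad
4A\kappa_1^2=\frac{A+\varphi^2}{\sin^2a}-1 .
\end{equation}
By \eqref{mn},
\[
(B-A)(\kappa\alpha-m_+m_-)=(\eta-\varphi)(\alpha-\kappa)-4A\kappa_1\kappa+4A\kappa_1^2 .
\]
Inserting \eqref{k1}, we obtain
\begin{equation}\label{id}
(B-A)(\kappa\alpha-m_+m_-)\sin^2a=\varphi\eta+A-\sin^2a-\kappa\big(2A+(\varphi+\eta-2)\sin^2a\big).
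\end{equation}
Since $A>\sin^2a$, this proves (1).

The computation leading to \eqref{id} is algebraic, so we may exchange $a$ and $b$ in it. With $S=\sin^2b$, this gives
\[
(B-A)(n_+n_--\kappa\beta)S=Z:=\varphi\eta+B-S-\kappa\big(2B+(\varphi+\eta-2)S\big).
\]
It remains to show that $Z\ge0$ when $0\le\kappa<\kappa_1$. The series for $F$ gives
\begin{equation}\label{phiA}
\frac13\le\frac\varphi A\le\frac13+\frac\varphi{\pi^2}.
\end{equation}

\emph{Case 1: $\varphi\le1$.} Let $h=1-2\kappa$. By \eqref{k1} and \eqref{phiA},
\[
h>1-2\kappa_1=\frac{\varphi(1-\varphi)}{A}\ge\frac{1-\varphi}3\ge0 .
\]
Since $0\le S\le1$, we have
\[
Z=\varphi\eta+(B-S)h-\kappa S(\varphi+\eta)\ge(B-1)h+\varphi(\varphi-2\kappa)-\kappa(\kappa-\varphi)(B-A).
\]
Here $\varphi(\varphi-2\kappa)\ge-\varphi(1-\varphi)\ge-3h$. We claim that $\kappa(\kappa-\varphi)\le h/3$. This is clear if $\kappa\le\varphi$. Otherwise, since $\kappa<(2+\varphi)/6$,
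\[
\kappa(\kappa-\varphi)\le\frac{(2+\varphi)(2-5\varphi)}{36}\le\frac{1-\varphi}9\le\frac h3 .
\]
Therefore $Z\ge h\left(\frac23B-4\right)>0$, because $B>\pi^2$.

\emph{Case 2: $\varphi>1$.} Now $\eta\ge\varphi>1$, so $\cot b<0$ and $b>\frac32\pi$. Hence $A<\frac49B$ and $b<\frac29B$. Moreover,
\[
(\varphi+\eta-2)S\le2(\eta-1)S=-b\sin2b\le b .
\]
It follows that
\[
Z\ge\varphi^2-1+B-\kappa\big(2B+b-\varphi(B-A)\big)\ge B\Big(1-\frac59\,\kappa\,(4-\varphi)\Big).
\]
This is positive if $\varphi\ge4$. If $\varphi<4$, then $\varphi/A\le\frac79$ by \eqref{phiA}, and \eqref{k1} gives $\kappa<\kappa_1\le(2+7\varphi)/18$. Since $(2+7\varphi)(4-\varphi)\le\frac{225}7$, we obtain $\frac59\kappa(4-\varphi)\le\frac{1125}{1134}<1$.
\end{proof}

\subsection{Description of $\Omega$}

Put $r_j=x_j^2$. Computing the integrals in \eqref{cXW}, we find for $a<b$
\begin{equation}\label{W12}
W_{12}=p_1p_2\,\frac{\cos a\,\sinc b-\sinc a\,\cos b}{B-A}.
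\end{equation}
For $a,b$ as in the preceding subsection, this equals $x_1x_2\kappa$, while $W_{jj}=r_j\kappa_j$. With $X^\perp=(-x_2,x_1)$, we have $D=\langle WX^\perp,\Theta^2WX\rangle$ and $WX^\perp=(B-A)(r_1x_2\omega_1,\ r_2x_1\omega_2)$. Hence
\begin{equation}\label{Delta}
\begin{gathered}
D=(B-A)\,x_1x_2\,\Delta,\\
\Delta:=Ar_1\omega_1(r_1\kappa_1+r_2\kappa)+Br_2\omega_2(r_1\kappa+r_2\kappa_2).
\end{gathered}
\end{equation}
If $\pi<b<2\pi$ and $p_1p_2>0$, then $x_1x_2<0$, so $\pp\in\Omega$ if and only if $\Delta<0$. We note that
\begin{equation}\label{om}
\Delta<0\ \Longrightarrow\ \kappa<\kappa_1,\text{ that is, }\omega_1<0 .
\end{equation}
Indeed, if $\kappa\ge\kappa_1$, all the terms of $\Delta$ are nonnegative.

\begin{lemma}\label{l6}
\begin{itemize}
\item[(1)] If $0\le a<b\le\pi$ and $p_1,p_2>0$, then $\pp\in\Omega$.
\item[(2)] $D=0$ on $\overline\Omega\setminus\Omega$.
\item[(3)] $\cD$ is connected.
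\end{itemize}
\end{lemma}

\begin{proof}
Directly from \eqref{D},
\begin{equation}\label{Dedge}
D=\begin{cases}x_1^2\,W_{12}\,(AW_{11}+BW_{22})&\text{if }x_2=0,\\
-x_2^2\,W_{12}\,(AW_{11}+BW_{22})&\text{if }x_1=0.\end{cases}
\end{equation}

(1) For $b<\pi$, use \eqref{Delta}. For $b=\pi$, use \eqref{Dedge}: here $W_{12}>0$ by \eqref{W12}.

(2) We have $D\ge0$ on $\overline\Omega$, and $D=0$ if $a=b$ or $p_1p_2=0$. It remains to consider $a=\pi<b\le2\pi$, where $W_{12}\ge0$, and $a\le\pi$, $b=2\pi$, where $W_{12}\le0$. In both cases $D\le0$ by \eqref{Dedge}.

(3) The set $\Omega_+=\Omega\cap\{a>0\}$ is open in $\R^4$ and dense in $\Omega$. Consider its projection to the $(a,b)$-plane. For $b\le\pi$ the fibre is a quadrant. For $b>\pi$, $\Delta/r_1^2$ is a convex quadratic function of $r_2/r_1$, with value $A\kappa_1\omega_1$ at $0$. So the fibre is connected, and by \eqref{om} it is nonempty exactly when $\omega_1<0$.

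By \eqref{serF}, $\omega_1$ increases with $b\in(\pi,2\pi)$. The image of the projection is thus a union of vertical intervals, each meeting the triangle $\{0<a<b\le\pi\}$, and it is connected. An open map with connected fibres and connected image has a connected domain. So $\Omega_+$ and $\Omega$ are connected.

Finally, $\Omega$ contains points with $a=0$. For these, the normal form \eqref{nf} is fixed by the reflection $(z_1,z_2)\mapsto(\bar z_1,z_2)$. Hence the two components of $\mathrm O(4)$ sweep out connected sets which intersect, and whose union is $\cD$.
\end{proof}

\subsection{Absence of conjugate points}

We diagonalize the second variation by Fourier series, as in \cite{AGL}. Its splitting into real and imaginary parts corresponds to the factorization in \cite[Theorem 1.2]{MM25}.

\begin{proposition}\label{p1}
The differential of $(\zeta,\theta)\mapsto\exp(\zeta,2\theta)$ is invertible at every point of $\cD$.
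\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a quadratic form.} We use the variables $(p,\theta)$, where $p=e^\theta\zeta$, and work at a point in normal form. Let $(\delta p,\delta\theta)$ lie in the kernel of the differential. Put $u(s)=e^{s\theta}p$, let $\delta u$ be its variation, and let $y(s)=\int_{-1}^s\delta u$. Then $y''=\theta y'+\delta\theta\,u$. Differentiating \eqref{mid} gives
\begin{equation}\label{con}
y(-1)=y(1)=0,\qquad\int_{-1}^1y\wedge u=0 .
\end{equation}
Consequently,
\[
J(y):=\int_{-1}^1\big(|y'|^2+\langle\theta y',y\rangle\big)=-\int_{-1}^1\langle\delta\theta\,u,y\rangle=0 .
\]
It suffices to show that $y=0$. Indeed, then $\delta p=y'(0)=0$, and the skew-symmetric matrix $\delta\theta$ vanishes on the span of $u$. This span has dimension at least three, so $\delta\theta=0$.

Write $y=(y_1,y_2)\in\C^2$, $(\theta_1,\theta_2)=(a,b)$, and
\[
y_j'(s)=\sum_{l\ne0}(-1)^l\,w_{j,l}\,e^{i\pi ls},\qquad
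\ell_r(w_j)=\sum_{l\ne0}\frac{w_{j,l}}{\pi l-r}.
\]
Then, for $r\notin\pi\mathbb Z\setminus\{0\}$,
\begin{gather}
J(y)=2N(w),\qquad N(w):=\sum_{j=1}^2\sum_{l\ne0}\Big(1-\frac{\theta_j}{\pi l}\Big)|w_{j,l}|^2,\label{N}\\
\widehat y_j(r):=\int_{-1}^1y_j(s)e^{-irs}\,ds=2i\,\sinc r\ \ell_r(w_j).\label{hat}
\end{gather}
The second condition in \eqref{con} gives $\int u_j\bar y_k=\int y_j\bar u_k$ and $\int u_1y_2=\int y_1u_2$, that is,
\begin{equation}\label{con2}
p_j\,\overline{\widehat y_k(\theta_j)}=p_k\,\widehat y_j(\theta_k)\quad(j,k=1,2),\qquad
p_1\,\widehat y_2(-a)=p_2\,\widehat y_1(-b).
\end{equation}

If $b<\pi$, then $N$ is positive definite and $y=0$. If $b=\pi$, then $N(w)=0$ forces all coefficients except $w_{2,1}$ to vanish. The last equation in \eqref{con2} then gives $\widehat y_2(-a)=0$, so $w_{2,1}=0$ by \eqref{hat}. From now on, $\pi<b<2\pi$, and so $\Delta<0$.

\smallskip
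\emph{Step 2: a positivity criterion.} On real square-summable sequences, $N$ has exactly one negative coefficient, and its coefficients are bounded away from $0$. For a bounded linear form $\ell(w)=\sum e_{j,l}w_{j,l}$, let
\[
N^*(\ell)=\sum_{j,l}\frac{\pi l}{\pi l-\theta_j}\,e_{j,l}^2 .
\]
We claim that if $N^*(\ell)<0$, then $N$ is positive definite on $\ker\ell$. Indeed, the vector $e^*=\big(\frac{\pi l}{\pi l-\theta_j}e_{j,l}\big)$ is $N$-orthogonal to $\ker\ell$, and $N(e^*)=\ell(e^*)=N^*(\ell)<0$. A nonzero $w\in\ker\ell$ with $N(w)\le0$ would span with $e^*$ a plane on which $N\le0$. This is impossible, since $N$ is positive definite on a hyperplane.

By \eqref{serf}, the polarization of $N^*$ takes the value $f[\theta_j,r,r']$ on the forms $\ell_r(w_j)$ and $\ell_{r'}(w_j)$. Forms in $w_1$ are orthogonal to forms in $w_2$.

Write $w=\xi+i\chi$ with $\xi,\chi$ real. Then $N(w)=N(\xi)+N(\chi)$. To conclude that $w=0$, it is enough to find one form with $N^*<0$ that annihilates $\chi$, and one that annihilates $\xi$.

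\smallskip
\emph{Step 3: the imaginary part.} Recall that $x_j=p_j\sinc\theta_j\ne0$. By \eqref{hat} and \eqref{con2}, for all real $\lambda_+,\lambda_-$,
\[
\lambda_+\big(x_2\ell_b(\chi_1)-x_1\ell_a(\chi_2)\big)+\lambda_-\big(x_2\ell_{-b}(\chi_1)-x_1\ell_{-a}(\chi_2)\big)=0 .
\]
The value of $N^*$ on this form is
\[
E(\lambda_+,\lambda_-)=(r_1m_++r_2n_+)\lambda_+^2+2(r_1+r_2)\kappa\,\lambda_+\lambda_-+(r_1m_-+r_2n_-)\lambda_-^2 .
\]
Using \eqref{mn}, we compute
\begin{align*}
\det E&=4(r_1+r_2)\kappa\,(Ar_1\omega_1+Br_2\omega_2)+4(B-A)(Br_2^2\omega_2^2-Ar_1^2\omega_1^2)\\
&=4\Delta<0 .
\end{align*}
So $E$ takes a negative value, as required.

\smallskip
\emph{Step 4: the real part.} By \eqref{hat} and \eqref{con2}, for all real $\lambda_\pm,\mu_1,\mu_2$,
\begin{multline*}
\lambda_+\big(x_2\ell_b(\xi_1)+x_1\ell_a(\xi_2)\big)+\lambda_-\big(x_2\ell_{-b}(\xi_1)-x_1\ell_{-a}(\xi_2)\big)\\
+\mu_1x_1\ell_a(\xi_1)+\mu_2x_2\ell_b(\xi_2)=0 .
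\end{multline*}
The value of $N^*$ on this form is
\begin{align*}
\widetilde E={}&E(\lambda_+,\lambda_-)-4r_1\kappa\lambda_+\lambda_-\\
&+r_1\alpha\mu_1^2+2x_1x_2\mu_1(m_+\lambda_++m_-\lambda_-)\\
&+r_2\beta\mu_2^2+2x_1x_2\mu_2(n_+\lambda_+-n_-\lambda_-).
\end{align*}
We must make $\widetilde E$ negative.

If $\beta\le0$, take $\lambda_+=1$ and $\lambda_-=\mu_1=0$, and let $x_1x_2\mu_2\to-\infty$. Since $n_+>0$, $\widetilde E$ tends to $-\infty$.

Suppose now that $\beta>0$, that is, $f(b)>0$. Then $a>0$, because $a=0$ would give $\kappa=f(b)/B>0$ and $\Delta>0$. Also $\kappa<\kappa_1$ by \eqref{om}. So Lemma \ref{l5} is available. By Step 3, there are $\lambda_\pm$ with $E:=E(\lambda_+,\lambda_-)<0$. Changing the sign of $\lambda_-$ if necessary, we may assume that $\lambda_+\lambda_-\le0$ when $\kappa\ge0$, and that $\lambda_+\lambda_-\ge0$ when $\kappa<0$.

If $\kappa\ge0$, take $\mu_1=0$ and minimize in $\mu_2$. Using $(P-P')^2\ge-4PP'$ and Lemma \ref{l5}(2), we get
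\begin{align*}
\widetilde E&=E-4r_1\kappa\lambda_+\lambda_--\frac{r_1}\beta(n_+\lambda_+-n_-\lambda_-)^2\\
&\le E+\frac{4r_1}\beta\,\lambda_+\lambda_-\,(n_+n_--\kappa\beta)\le E<0 .
\end{align*}
If $\kappa<0$, evaluate $\widetilde E$ at $(\lambda_+,-\lambda_-)$, take $\mu_2=0$ and minimize in $\mu_1$. By Lemma \ref{l5}(1),
\begin{align*}
\widetilde E&=E-4r_2\kappa\lambda_+\lambda_--\frac{r_2}\alpha(m_+\lambda_+-m_-\lambda_-)^2\\
&\le E+\frac{4r_2}\alpha\,\lambda_+\lambda_-\,(m_+m_--\kappa\alpha)\le E<0 .
\end{align*}
Thus $\xi=\chi=0$, which ends the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Write $\mathcal E(\zeta,\theta)=\exp(\zeta,2\theta)$. By Lemma \ref{l4} and Proposition \ref{p1}, $\mathcal E:\cD\to\cG$ is a real analytic local diffeomorphism.

\smallskip
\emph{Step 1: this map is proper.} Let $(\zeta_n,\theta_n)\in\cD$, with $\mathcal E(\zeta_n,\theta_n)\to g\in\cG$. The sequence $\theta_n$ is bounded.

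Suppose that $|\zeta_n|\to\infty$ along a subsequence. Since $\mathcal E(r\zeta,\theta)=(rx,r^2t)$ when $\mathcal E(\zeta,\theta)=(x,t)$, a cluster point $(\zeta,\theta)$ of $(\zeta_n/|\zeta_n|,\theta_n)$ satisfies $|\zeta|=1$ and $\mathcal E(\zeta,\theta)=o$. By \eqref{end}, $X=0$ and $\Theta W=0$. For an index $j$ with $p_j>0$ we have $W_{jj}>0$. So the $j$-th diagonal entry of $\Theta$ vanishes, and $x_j=p_j\neq0$, a contradiction.

Hence the sequence is bounded. Any cluster point has endpoint $g\in\cG$. Its parameters therefore satisfy $a<b$ and $D\ne0$, and lie in $\overline\Omega$. By Lemma \ref{l6}(2), they lie in $\Omega$.

\smallskip
\emph{Step 2: it is bijective.} Let $\cT$ be the convex set of the points
\[
\big(b_0e_1,\ b_1\,e_1\wedge e_2+b_2\,e_2\wedge e_3+b_3\,e_3\wedge e_4\big),\qquad b_0,b_1,b_2>0,\quad b_3\in\R .
\]
For $(x,t)\in\cG$, the vectors $x,tx,t^2x$ are independent. Orthonormalize them and complete the result to a positive orthonormal basis. This shows that the action gives a diffeomorphism $\mathrm{SO}(4)\times\cT\to\cG$.

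In particular $\cG$ is connected, so $\mathcal E:\cD\to\cG$ is a covering by Step 1. By equivariance, $\cD\cong\mathrm{SO}(4)\times\cD_0$, where $\cD_0=\cD\cap\mathcal E^{-1}(\cT)$. By Lemma \ref{l6}(3), $\cD_0$ is connected. It covers the simply connected set $\cT$, so $\cD_0\to\cT$ is bijective. Hence so is $\cD\to\cG$.

\smallskip
\emph{Step 3: shortest geodesics.} We recall the symmetry argument of \cite{RS}. If $(x,t)\notin\cG$, the space $V=\operatorname{span}\{x,tx\}$ is $t$-invariant, and $V^\perp$ contains a $t$-invariant plane. The rotations of this plane fix $(x,t)$. A nontrivial one cannot fix a non-planar geodesic. Thus:
\begin{itemize}
\item[($*$)] a non-planar geodesic ending outside $\cG$ has the same endpoint and the same length as another geodesic.
\end{itemize}

Let $\gamma(s)=\exp\{s(\zeta,2\theta)\}$ be non-planar, with parameters $\pp$. By Lemma \ref{l6}(1), $s\pp\in\Omega$ for small $s>0$. Let $s_*<\infty$ be the first positive time at which $s\pp\notin\Omega$. By Lemma \ref{l6}(2), $s_*$ is the first positive zero of $s\mapsto D(s\pp)$, and $\gamma(s_*)\notin\cG$. By ($*$) and (F1), $\gamma$ is not shortest beyond $s_*$.

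Now let $g\in\cG$, and let $\gamma|_{[0,1]}$ be a shortest geodesic to $g$. It is not planar, so $s_*\ge1$. Since $g\in\cG$, we have $s_*\ne1$. Therefore $(\zeta,\theta)\in\cD$. By Step 2, $g$ has only one preimage in $\cD$. This proves (i). It also shows that every non-planar geodesic is shortest up to its time $s_*$, which is the first part of (iii).

For a subspace $V\subseteq\R^4$, the orthogonal projection induces a homomorphism onto the subgroup $V\times\so(V)$. It strictly shortens every horizontal curve from $o$ that leaves this subgroup. So the shortest geodesics to points of the subgroup are those of the subgroup itself. A planar geodesic therefore has the cut time it has in the Heisenberg group, namely $\pi/|\theta\zeta|$. This completes (iii).

\smallskip
\emph{Step 4: the cut loci.} By (i), $d^2=|\zeta|^2$ is real analytic on $\cG$. A shortest geodesic to a point outside $\cG$ is either planar, hence abnormal, or not unique, by ($*$). So $\Cut=\cG^c$ by (F3).

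The inclusion $C_4\subseteq\Cut^{\mathrm{CL}}$ is proved in \cite{RS}. Conversely, let $(x,t)\in\Cut^{\mathrm{CL}}$. By (i), and since $\cD$ is open, $(x,t)\notin\cG$. Let $V=\operatorname{span}\{x,tx\}$. If $t$ vanished on $V^\perp$, then $(x,t)\ne o$ would belong to $V\times\so(V)$, with $x\ne0$ and $\dim V\le2$. Such a point is not a cut point in the Heisenberg group, nor therefore in $N_{4,2}$. So $V^\perp$ contains a $t$-invariant plane on which $t$ is invertible. The rotations of this plane show that $(x,t)\in C_4$. This proves (ii).

\smallskip
\emph{Step 5: the distance.} The functions $|x|$, $|tx|$, $|t|$ and $|\operatorname{Pf}t|$ separate the $\mathrm O(4)$-orbits. Indeed, if $tx\ne0$, the point can be brought to the tridiagonal form of Step 2 with $b_0,b_1>0$ and $b_2,b_3\ge0$. These functions then equal $b_0$, $b_0b_1$, $(b_1^2+b_2^2+b_3^2)^{1/2}$ and $b_1b_3$. If $x\ne0=tx$, then $t$ acts on $x^\perp\cong\R^3$, and its conjugacy class is determined by $|t|$. If $x=0$, the class of $t$ is determined by $|t|$ and $|\operatorname{Pf}t|$.

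Thus \eqref{sys} says exactly that the point \eqref{end} lies in the orbit of $(x,t)$. By (i), the distance from $o$ to the point \eqref{end} is $(p_1^2+p_2^2)^{1/2}$ for $\pp\in\Omega$. By continuity, the same holds on $\overline\Omega$. For $(x,t)\in\cG$, existence and uniqueness of a solution follow from (i) and Lemma \ref{l6}(2). For any other point, approximate it by points of the dense set $\cG$. The corresponding solutions are bounded, and a cluster point solves \eqref{sys}. \qed

\subsection{Some consequences}

By Step 3 and continuity, a non-planar geodesic is shortest on $[0,1]$ if and only if its parameters lie in $\overline\Omega$. Together with the Heisenberg case, this describes all shortest geodesics of $N_{4,2}$, including those that end on the cut locus.

The projection argument of Step 3 works in any rank, and gives the following.

\begin{corollary}
Let $k\ge4$. On $N_{k,2}$, Theorem \ref{t1} determines the distance and all shortest geodesics from $o$ to every $(x,t)$ with $\dim(\R x+t\,\R^k)\le4$. It also determines the cut time of every geodesic whose control spans at most four dimensions.
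\end{corollary}

\begin{remark}
The face $a=0$ of $\Omega$ corresponds to $N_{3,2}$. On this face, for $\pi<b<2\pi$, the condition $\Delta<0$ reads $r_1\kappa+r_2\kappa_2<0$. This is the condition $\mathrm K_3<0$ that defines the region $\Omega_{-,4}$ in \cite[\S7]{LZ}. So Theorem \ref{t1} contains the formula of \cite{Li,LZ} for the distance on $N_{3,2}$, which was not used in the proof.
\end{remark}

\end{document}
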